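\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[H\"older estimates for the porous medium equation]
{A short proof of H\"older estimates for the porous medium equation with external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mizuno's scale invariant H\"older estimate for bounded weak solutions of the porous medium equation with external forces in weak Lebesgue spaces. Without forces, the monotonicity of solutions in time reduces the estimate to an elliptic inequality, which is handled by testing with Gaussians. The forces are then restored by one energy estimate. The proof needs no De Giorgi or Moser iteration, no alternative, no sequence of intrinsic cylinders and no linear regularity theory. The original statement needs two corrections in its dependence on the supremum of the solution, and we show by examples that both are necessary.
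\end{abstract}

\maketitle

\section{Introduction}

Let $m>1$ and $0<T\leq\infty$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:pme}
\left\{
\begin{aligned}
\partial_tu-\Delta u^m&=\Div f+g,&&0<t<T,\ x\in\R^n,\\
u(0,x)&=u_0(x)\geq0,&&x\in\R^n,
\end{aligned}
\right.
\end{equation}
with a given vector field $f$ and a given function $g$. The diffusion degenerates where $u$ vanishes, so solutions are understood in the following sense.

\begin{definition}\label{def:weak}
Let $u_0\in L^1(\R^n)$ and $f,g\in L^1_{\mathrm{loc}}([0,T)\times\R^n)$. A function $u\geq0$ is a \emph{weak solution} of \eqref{eq:pme} if
\begin{enumerate}
\item $u\in L^\infty(0,T';L^1(\R^n)\cap L^{m+1}(\R^n))$ and $\nabla u^m\in L^2((0,T')\times\R^n)$ for every $T'<T$;
\item for every $\varphi\in C_0^1([0,T)\times\R^n)$ and almost every $t\in(0,T)$,
\[
\int u(t)\varphi(t)\,dx-\int u_0\varphi(0)\,dx
=\int_0^t\!\!\int\bigl(u\,\partial_t\varphi-(\nabla u^m+f)\cdot\nabla\varphi+g\varphi\bigr)\,dx\,d\tau.
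\]
\end{enumerate}
\end{definition}

For $f=0$ and $g=0$, H\"older continuity is due to Caffarelli--Friedman~\cite{CF}, who started from the one-sided estimate of Aronson--B\'enilan~\cite{AB}. Such an estimate is not available for general forces. DiBenedetto--Friedman~\cite{DF} gave a proof by an alternative and intrinsic scaling, and Mizuno~\cite{M} developed their method into an estimate for \eqref{eq:pme} which is explicit in $f$ and $g$.

This method has since been streamlined, notably through the expansion of positivity; see Liao~\cite{L1,L2} and the survey~\cite{DMV}. Sun--Yang~\cite{SY}, in recent work on gradient bounds, treat one half of the alternative by linear heat kernel estimates. These arguments still use De Giorgi's iteration and a sequence of intrinsic cylinders. Ara\'ujo--Maia--Urbano~\cite{AMU} improve the exponent for the forced equation by approximating with unforced solutions, but they take H\"older continuity as known.

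The forces will be measured in the following spaces.

\begin{definition}
For $p>1$, the space $L^p_{\mathrm w}$ consists of all $f\in L^1_{\mathrm{loc}}(\R^n)$ for which
\[
\|f\|_{L^p_{\mathrm w}}:=\sup\Bigl\{|K|^{\frac1p-1}\int_K|f|\,dx:\ K\subset\R^n\text{ compact},\ |K|>0\Bigr\}
\]
is finite.
\end{definition}

The result to be proved is the main theorem of \cite{M}, in the following form.

\begin{theorem}\label{thm:main}
Let $m>1$, and let $p,q>2$ satisfy $\sigma_0:=1-\frac2q-\frac np>0$. There are $\sigma\in(0,1)$ and $C>0$, depending only on $n,m,p,q$, with the following property. Let $u$ be a bounded weak solution of \eqref{eq:pme} with $M:=\|u\|_{L^\infty((0,T)\times\R^n)}>0$, and assume that
\[
\|f\|:=\|f\|_{L^q(0,T;L^p_{\mathrm w})}<\infty,\qquad
\|g\|:=\|g\|_{L^{q/2}(0,T;L^{p/2}_{\mathrm w})}<\infty.
\]
Then $u$ has a continuous representative on $(0,T)\times\R^n$. For every $\varepsilon>0$ and all $(t,x),(s,y)\in(\varepsilon,T)\times\R^n$, it satisfies
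\begin{multline}\label{eq:main}
|u(t,x)-u(s,y)|\\
\leq C\Bigl(\bigl(1+(\varepsilon M^{m-1})^{-\frac\sigma2}\bigr)M
+M^{\frac1q(1-\frac1m)}\|f\|^{\frac1m}
+M^{\frac2q(1-\frac1m)}\|g\|^{\frac1m}\Bigr)\\
\times\Bigl(M^{\frac\sigma2(m-1)}|t-s|^{\frac\sigma2}+|x-y|^\sigma\Bigr).
\end{multline}
\end{theorem}

\begin{remark}\label{rem:corr}
The inequality printed in the arXiv version of \cite{M} differs from \eqref{eq:main} in two places. It has a constant $C(n,m,p,q,\varepsilon)$ and no term $(\varepsilon M^{m-1})^{-\sigma/2}$, and its time weight is $M^{\frac\sigma2(1-\frac1m)}$. Theorem~\ref{thm:main} gives that inequality verbatim if $M=1$, and for every $M$ if the constant may also depend on $M$. With a constant independent of $M$ the printed inequality is false, for each of the two reasons separately; see Appendix~\ref{app:ex}.

The form \eqref{eq:main} is the one to which the argument of \cite{M} leads. That argument is carried out for $u^m$, whose supremum is $M^m$, and its first cylinder has to lie in $\{t>0\}$.
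\end{remark}

The estimate \eqref{eq:main} is invariant under $u\mapsto ku(k^{m-1}t,x)$, with $f$, $g$ and $\varepsilon$ transformed accordingly. As in \cite{M}, the constants can be kept uniform as $m\to1$; see Appendix~\ref{app:m}.

The proof rests on two observations. First, if $v$ solves the unforced equation, then $t^{1/(m-1)}v$ increases with $t$. A weighted time average of $v^m$ therefore satisfies a two-sided elliptic inequality, and a Harnack estimate for this inequality follows from elementary properties of the Gaussian. We apply it once, at a point where the H\"older quotient is largest. The degenerate and the nondegenerate regimes need not be distinguished.

Second, the bound for $v$ depends only on its supremum, while the forces have size $R^{\sigma_0}$ at scale $R$. Hence one comparison of $u$ with $v$, at a scale which is a power of the distance under consideration, gives the theorem. The comparison principle is used only for $v$. In particular $f$ and $g$ may depend on $u$, as they do in the Keller--Segel system which motivated \cite{M}. The argument does rely on the Laplacian and on the whole space, and it does not cover measurable coefficients as De Giorgi's method does.

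Several ingredients are classical. The monotonicity is due to Aronson--B\'enilan~\cite{AB} and B\'enilan--Crandall~\cite{BC}. Its use for regularity goes back to \cite{CF}, the closest predecessor of Section~\ref{sec:holder}. Integration in time is the idea behind the Baiocchi transform. Maximizing a H\"older quotient and choosing the exponent small are familiar from Ishii--Lions~\cite{IL} and Silvestre~\cite{S}. Comparison with an unforced solution is Campanato's idea~\cite{C}, and our energy estimate is a weighted form of Ole\u{\i}nik's uniqueness argument~\cite{OKC}. The passage from regularity in space to regularity in time follows Kruzhkov~\cite{K}. What appears to be new is the elliptic reduction in Section~\ref{sec:holder} and the resulting proof as a whole.

In Section~\ref{sec:main} we state an approximation lemma and deduce Theorem~\ref{thm:main} from it. Its two parts are proved in Sections~\ref{sec:holder} and~\ref{sec:error}. The appendix contains an elementary fact on $L^p_{\mathrm w}$ and the two complements mentioned above.

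We close the introduction with some notation. The ball of radius $r$ about the origin is $B_r$, and integrals without a domain are over $\R^n$. We put
\[
\kappa=\frac1{m-1},\qquad
\Gamma_s(x)=(4\pi s)^{-\frac n2}e^{-|x|^2/4s},\qquad S_sh=\Gamma_s*h.
\]
The letter $C$ denotes constants depending only on $n,m,p,q$; in Section~\ref{sec:holder} they depend only on $n,m$.

\section{Approximation lemma and proof of the main theorem}\label{sec:main}

Let $u$ be a bounded weak solution. By Definition~\ref{def:weak}, we may change $u$ on a null set of times so that it is weakly-$*$ continuous in $L^\infty(\R^n)$ and
\begin{equation}\label{eq:int}
u(t)-u(s)=\Div\int_s^t(\nabla u^m+f)\,d\tau+\int_s^tg\,d\tau
\quad\text{in }\mathcal D'(\R^n)
\end{equation}
for all $0\leq s<t<T$. Then $u(t)\in L^1(\R^n)$ and $0\leq u(t)\leq M$ for every $t$, and any time may serve as the initial time.

The only result we quote for the proof is the basic existence theorem for the unforced equation.

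\begin{proposition}[see {\cite[Chapter 9]{V}} and \cite{BC}]\label{prop:exist}
Let $v_0\in L^1(\R^n)$ and $0\leq v_0\leq1$. Then $\partial_tv=\Delta v^m$, $v(0)=v_0$, has a weak solution $v\in C([0,\infty);L^1(\R^n))$ such that $0\leq v\leq1$ and
\begin{equation}\label{eq:mono}
s^\kappa v(s)\leq t^\kappa v(t)\quad\text{a.e. in }\R^n,\qquad 0<s<t.
\end{equation}
\end{proposition}

The inequality \eqref{eq:mono} is an instance of the comparison principle: for $k\geq1$, the function $k^\kappa v(kt,x)$ is the solution with initial datum $k^\kappa v_0\geq v_0$.

\begin{lemma}[approximation lemma]\label{lem:approx}
Let $0\leq u\leq1$ be a weak solution of \eqref{eq:pme} with $T>1$. Assume that $\|f\|\leq\nu$ and $\|g\|\leq\nu^2$ for some $0<\nu\leq1$. Let $v$ be given by Proposition~\ref{prop:exist} with $v_0=u(0)$.
\begin{enumerate}[(i)]
\item H\"older bound. There is $\gamma=\gamma(n,m)\in(0,\frac1m)$ such that a representative of $v(1)$ satisfies
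\[
|v(1,x)-v(1,y)|\leq C|x-y|^\gamma,\qquad x,y\in\R^n.
\]
\item Error bound. For every $\varphi\in C_0^\infty(B_2)$,
\[
\Bigl|\int(u(1)-v(1))\varphi\,dx\Bigr|\leq C\nu\|\varphi\|_{C^1}.
\]
\end{enumerate}
\end{lemma}

We admit the lemma for the moment. For $k,R>0$, the function $k^{-1}u(k^{1-m}R^2t,Rx)$ solves \eqref{eq:pme} with new forces, whose norms are
\begin{equation}\label{eq:scale}
R^{\sigma_0}k^{-m+\frac{m-1}q}\|f\|
\qquad\text{and}\qquad
R^{2\sigma_0}k^{-m+\frac{2(m-1)}q}\|g\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1 and 2 we assume that $0\leq u\leq1$, $\|f\|\leq1$ and $\|g\|\leq1$. Fix an even function $0\leq\eta\in C_0^\infty(B_1)$ with integral one. Put $\eta_r=r^{-n}\eta(\cdot/r)$ and $u_r(t)=\eta_r*u(t)$.

\emph{Step 1: regularity in space.} Fix $t_0\in(1,T)$, $x_0\in\R^n$ and $0<r\leq1$. Define $\theta,R\in(0,1]$ by
\[
r=\theta R,\qquad R^{\sigma_0}=\theta^{n+2}.
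\]
By \eqref{eq:scale}, Lemma~\ref{lem:approx} applies with $\nu=R^{\sigma_0}$ to
\[
\hat u(t,x)=u(t_0+R^2(t-1),x_0+Rx).
\]
For $|x-x_0|\leq r$ and $\frac r2\leq r'\leq r$ we have
\[
u_r(t_0,x_0)-u_{r'}(t_0,x)=\int\hat u(1)\varphi,\qquad
\varphi=\eta_\theta-\eta_{r'/R}\Bigl(\,\cdot-\frac{x-x_0}R\Bigr).
\]
Here $\varphi\in C_0^\infty(B_{2\theta})$, $\int\varphi=0$, $\|\varphi\|_{L^1}\leq2$ and $\|\varphi\|_{C^1}\leq C\theta^{-n-1}$. Writing $\hat u(1)=v(1)+(\hat u(1)-v(1))$ and using (i) and (ii), we get
\begin{equation}\label{eq:osc}
|u_r(t_0,x_0)-u_{r'}(t_0,x)|\leq C\theta^\gamma+CR^{\sigma_0}\theta^{-n-1}\leq C\theta^\gamma=Cr^\beta,
\end{equation}
where $\beta=\gamma\sigma_0/(\sigma_0+n+2)$.

Take $x=x_0$ and sum \eqref{eq:osc} over the radii $2^{-j}r$. This shows that $u_r(t_0)$ converges uniformly as $r\to0$. We take the limit as the representative of $u(t_0)$, and obtain
\begin{equation}\label{eq:moll}
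|u(t,x)-u_r(t,x)|\leq Cr^\beta,\qquad 1<t<T,\quad x\in\R^n,\quad 0<r\leq1.
\end{equation}
Now \eqref{eq:moll} and \eqref{eq:osc} with $r'=r=|x-y|$ give $|u(t,x)-u(t,y)|\leq C|x-y|^\beta$ for $|x-y|\leq1$.

\emph{Step 2: regularity in time.} Let $1<s<t<T$ and $t-s\leq1$. Convolving \eqref{eq:int} with $\eta_r$ and moving all derivatives onto $\eta_r$, we find
\begin{align*}
|u_r(t,x)-u_r(s,x)|
&\leq Cr^{-n-2}\int_s^t\bigl(1+\|f(\tau)\|_{L^p_{\mathrm w}}+\|g(\tau)\|_{L^{p/2}_{\mathrm w}}\bigr)\,d\tau\\
&\leq Cr^{-n-2}(t-s)^{1-\frac2q}.
\end{align*}
Choose $r^{n+3}=(t-s)^{1-2/q}$. By \eqref{eq:moll}, $|u(t,x)-u(s,x)|\leq Cr^\beta$. Thus, with
\[
\sigma=\frac{2\beta}{n+3}\Bigl(1-\frac2q\Bigr)\leq\beta\leq\frac{\sigma_0}m,
\]
we have
\begin{equation}\label{eq:norm}
|u(t,x)-u(s,y)|\leq C\bigl(|t-s|^{\frac\sigma2}+|x-y|^\sigma\bigr),\qquad t,s\in(1,T).
\end{equation}
For $|t-s|>1$ or $|x-y|>1$ this holds because $0\leq u\leq1$.

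\emph{Step 3: scaling.} In the general case, put
\begin{gather*}
N=1+M^{-m+\frac{m-1}q}\|f\|+M^{-m+\frac{2(m-1)}q}\|g\|,\\
R=\min\bigl\{N^{-1/\sigma_0},(\varepsilon M^{m-1})^{1/2}\bigr\}.
\end{gather*}
By \eqref{eq:scale}, the function $M^{-1}u(M^{1-m}R^2t,Rx)$ satisfies the assumptions of Steps 1 and 2. Times larger than $\varepsilon$ become times larger than $1$. Hence \eqref{eq:norm} gives
\[
|u(t,x)-u(s,y)|\leq CMR^{-\sigma}\bigl(M^{\frac\sigma2(m-1)}|t-s|^{\frac\sigma2}+|x-y|^\sigma\bigr),\qquad t,s\in(\varepsilon,T).
\]
Since $\sigma\leq\sigma_0/m$ and $N\geq1$, we have $R^{-\sigma}\leq N^{1/m}+(\varepsilon M^{m-1})^{-\sigma/2}$. The subadditivity of $\xi\mapsto\xi^{1/m}$ now yields \eqref{eq:main}.
\end{proof}

\section{Proof of the H\"older bound (i) of Lemma~\ref{lem:approx}}\label{sec:holder}

Part (i), with $\gamma=\alpha/m$, follows from the next proposition by taking $m$-th roots.

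\begin{proposition}\label{prop:holder}
There is $\alpha=\alpha(n,m)\in(0,1)$ such that, for every $v$ as in Proposition~\ref{prop:exist}, the function $v(1)^m$ has a representative $w$ with
\[
|w(x)-w(y)|\leq C|x-y|^\alpha,\qquad x,y\in\R^n.
\]
\end{proposition}

We begin with the elliptic estimate.

\begin{lemma}[a Harnack inequality]\label{lem:harnack}
Let $\delta\geq0$ and $E(x)=\delta(1+|x|^2)$. Let $z,Z$ be measurable functions of at most quadratic growth, with $0\leq z\leq Z$ a.e.\ and $z=\lim_{s\to0}S_sz$ at every point. Assume that
\begin{equation}\label{eq:ell}
\Delta z\leq E,\qquad \frac Zm-z-E\leq-\Delta Z\leq Z+E\qquad\text{in }\mathcal D'(\R^n).
\end{equation}
Then $z(0)\leq C(z(\bar x)+\delta)$ whenever $|\bar x|\leq1$.
\end{lemma}

\begin{proof}
The growth assumption allows us to test \eqref{eq:ell} with Gaussians. Put $\tau=mn$, and note that $S_sE\leq C\delta$ on $\overline{B_1}$ for $s\leq2\tau$.

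The upper bound for $-\Delta Z$ gives $\frac d{ds}\bigl(e^sS_sZ(0)\bigr)\geq-C\delta$ for $0<s\leq\tau$. Since $z\leq Z$, it follows that
\[
z(0)\leq e^\tau S_\tau Z(0)+C\delta.
\]
Next, $-\Delta\Gamma_\tau\leq\frac n{2\tau}\Gamma_\tau=\frac1{2m}\Gamma_\tau$. Testing the lower bound for $-\Delta Z$ with $\Gamma_\tau$, we get $\frac1mS_\tau Z(0)-S_\tau z(0)-C\delta\leq\frac1{2m}S_\tau Z(0)$, that is,
\[
S_\tau Z(0)\leq2m\,S_\tau z(0)+C\delta.
\]
Finally, $\Gamma_\tau(x)\leq C\Gamma_{2\tau}(x-\bar x)$ because $|x-\bar x|^2\leq2|x|^2+2$. Also $\frac d{ds}S_sz(\bar x)\leq C\delta$ for $s\leq2\tau$, because $\Delta z\leq E$. Hence
\[
S_\tau z(0)\leq CS_{2\tau}z(\bar x)\leq C(z(\bar x)+\delta).
\]
The three displayed inequalities prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
\emph{Step 1: time averages.} Put $a=v(1)$ and $\tilde v(t)=t^\kappa v(t)$. By \eqref{eq:mono}, $0\leq\tilde v(t)\leq a\leq1$ for $0<t\leq1$. For $\lambda>0$, we average with respect to the probability measure $d\mu=\lambda t^{\lambda-1}dt$ on $(0,1)$:
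\[
U=\int_0^1\tilde v\,d\mu\leq a,\qquad W=\int_0^1\tilde v^m\,d\mu\leq a^m.
\]
Since $m\kappa=\kappa+1$, we have $W=\lambda\int_0^1t^{\lambda+\kappa}v^m\,dt$. The equation and an integration by parts in $t$ give $\Delta W=\lambda a-(\lambda+\kappa)U$ in $\mathcal D'(\R^n)$. In particular,
\begin{equation}\label{eq:W}
|\Delta W-\lambda(a-U)|\leq\kappa.
\end{equation}
Thus $\Delta W\geq-\kappa$. As $\lambda\to\infty$ we have $W\to a^m$ in $L^1$, so $\Delta a^m\geq-\kappa$. Consequently $S_sa^m+\kappa s$ decreases as $s\downarrow0$. Its pointwise limit $w$ is upper semicontinuous, takes values in $[0,1]$ and equals $a^m$ almost everywhere.

\emph{Step 2: the largest H\"older quotient.} Let $\alpha\in(0,1)$, to be fixed in Step 3, and let $d>0$. Put
\[
K=\sup_{x\in\R^n}\frac{w(x)-w(0)}{\max\{|x|,d\}^\alpha}.
\]
Since any point can be taken as the origin, it suffices to bound $K$ by a constant $C(n,m)$ independent of $d$. Assume $K>0$. The quotient is upper semicontinuous and tends to zero at infinity, so the supremum is attained at some $x_1$. Put
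\[
r=\max\{|x_1|,d\},\qquad \omega=w(x_1)-w(0)=Kr^\alpha\leq1,\qquad k=w(x_1)^{1/m}>0.
\]
As $\max\{|x|,1\}^\alpha\leq1+\alpha|x|^2$, we have
\begin{equation}\label{eq:touch}
w(rx)\leq w(0)+\omega\max\{|x|,1\}^\alpha\leq k^m+P(x),\qquad P(x):=\alpha\omega|x|^2.
\end{equation}
Now choose $\lambda=k^{m-1}/r^2$ in Step 1, and define
\[
z(x)=k^m+P(x)-w(rx),\qquad Z(x)=k^m+P(x)-W(rx).
\]
Then $0\leq z\leq Z$ a.e., and $z=\lim_{s\to0}S_sz$ everywhere. Moreover,
\begin{equation}\label{eq:values}
z(0)=\omega,\qquad z(\bar x)=P(\bar x)\leq\alpha\omega\quad\text{for }\bar x=x_1/r\in\overline{B_1}.
\end{equation}

\emph{Step 3: the elliptic inequality.} In this step $a$, $U$ and $\tilde v$ are evaluated at $rx$. Put $\delta=2n\alpha\omega+\kappa r^2$. By Step 1,
\begin{equation}\label{eq:lap}
\Delta z\leq\delta,\qquad\bigl|-\Delta Z-k^{m-1}(a-U)\bigr|\leq\delta.
\end{equation}
If $\xi\geq0$ and $\xi^m\leq k^m+P$, then
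\[
\frac1m(k^m-\xi^m)\leq k^{m-1}(k-\xi)\leq k^m+P-\xi^m.
\]
The first inequality is the convexity of $\xi^m$. The second follows from $\xi^m\leq k^{m-1}\xi$ if $\xi\leq k$, and from the signs of its two sides if $\xi>k$.

By \eqref{eq:touch}, we may take $\xi=a$. We may also take $\xi=\tilde v(t)\leq a$ and integrate with respect to $\mu$. This gives
\[
\frac{z-P}m\leq k^{m-1}(k-a)\leq z,\qquad
\frac{Z-P}m\leq k^{m-1}(k-U)\leq Z.
\]
Subtracting, and using $z\geq0$, we obtain
\[
\frac Zm-z-P\leq k^{m-1}(a-U)\leq Z+P.
\]
Since $P\leq\delta|x|^2$, this and \eqref{eq:lap} imply \eqref{eq:ell}. By Lemma~\ref{lem:harnack} and \eqref{eq:values},
\[
\omega\leq C_0(\alpha\omega+r^2),
\]
where $C_0\geq1$ depends only on $n$ and $m$. Fix $\alpha=1/(2C_0)$. Then $\omega\leq\min\{1,2C_0r^2\}$, and therefore $K=\omega r^{-\alpha}\leq2C_0$.
\end{proof}

\section{Proof of the error bound (ii) of Lemma~\ref{lem:approx}}\label{sec:error}

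Let $u$, $v$ and $\nu$ be as in Lemma~\ref{lem:approx}. Put $\rho(x)=e^{-|x|}$ and
\[
h=u^m-v^m,\qquad J(t)=\int_0^t(\nabla h+f)\,d\tau,\qquad G(t)=\int_0^tg\,d\tau.
\]
Since $u(0)=v(0)$, the identity \eqref{eq:int} for $u$ and for $v$ gives
\begin{equation}\label{eq:diff}
u(t)-v(t)=\Div J(t)+G(t),\qquad 0\leq t\leq1.
\end{equation}
As $\rho\geq e^{-2}$ on $B_2$ and $\nu\leq1$, part (ii) follows by testing \eqref{eq:diff} at $t=1$ with $\varphi$ and using the next estimate.

\begin{proposition}
We have $\displaystyle\int\bigl(|J(1)|^2+|G(1)|\bigr)\rho\,dx\leq C\nu^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weak} and H\"older's inequality in time,
\begin{equation}\label{eq:forces}
\int_0^1\!\!\int(|f|^2+|g|)\rho\,dx\,dt\leq C\nu^2.
\end{equation}
Hence $\int|G(t)|\rho\,dx\leq C\nu^2$ for $t\leq1$. Also $J\in H^1(0,1;L^2(\rho\,dx))$ and $J(0)=0$.

For almost every $t$ we have $h(t)\in H^1(\R^n)\cap L^\infty(\R^n)$. After cutting off and mollifying, we may therefore test \eqref{eq:diff} with $h(t)\rho$. Since $\nabla h=\partial_tJ-f$, the result is
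\[
\frac12\frac d{dt}\int|J|^2\rho\,dx+\int(u-v)h\rho\,dx
=\int\bigl(J\cdot f\,\rho-hJ\cdot\nabla\rho+Gh\rho\bigr)\,dx.
\]
From $0\leq u,v\leq1$ we get $|h|\leq1$ and $h^2\leq m(u-v)h$. As $|\nabla\rho|=\rho$, it follows that
\[
|hJ\cdot\nabla\rho|\leq(u-v)h\rho+\frac m4|J|^2\rho.
\]
Therefore
\[
\frac d{dt}\int|J|^2\rho\,dx\leq\Bigl(1+\frac m2\Bigr)\int|J|^2\rho\,dx+\int\bigl(|f|^2+2|G|\bigr)\rho\,dx.
\]
Gronwall's inequality and \eqref{eq:forces} complete the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Weighted integrals of weak $L^p$ functions}

\begin{lemma}\label{lem:weak}
For $p>2$,
\[
\int|f|^2e^{-|x|}\,dx\leq C\|f\|_{L^p_{\mathrm w}}^2,\qquad
\int|g|e^{-|x|}\,dx\leq C\|g\|_{L^{p/2}_{\mathrm w}}.
\]
\end{lemma}

\begin{proof}
By homogeneity, let both norms equal one. Applying the definition to compact subsets of $\{|f|>\ell\}$ gives $|\{|f|>\ell\}|\leq\ell^{-p}$. For a closed unit cube $Q$ we thus have
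\[
\int_Q|f|^2\,dx\leq\int_0^\infty2\ell\min\{1,\ell^{-p}\}\,d\ell=\frac p{p-2},\qquad\int_Q|g|\,dx\leq1.
\]
Multiply by $\sup_Qe^{-|x|}$ and sum over a tiling of $\R^n$.
\end{proof}

\subsection{The dependence on $M$}\label{app:ex}

Fix $\varepsilon>0$ and any $\sigma>0$. We show that neither change described in Remark~\ref{rem:corr} can be avoided with a constant independent of $M$.

Let $\mathcal B$ be a Barenblatt solution. For $k>0$, the function $u(t,x)=k^{-2\kappa}\mathcal B(1+t,kx)$ solves the unforced equation, and $M=k^{-2\kappa}\mathcal B(1,0)$. At time $2\varepsilon$ it equals $c_1M$ at the origin and vanishes for $|x|\geq c_2/k$, where $c_1,c_2>0$ do not depend on $k$. Without the term $(\varepsilon M^{m-1})^{-\sigma/2}$, the estimate \eqref{eq:main} would give $c_1\leq C(c_2/k)^\sigma$. This fails as $k\to\infty$.

Next, let $0\leq\psi\in C_0^\infty((0,1)\times\R^n)$ have maximum one. For $M\geq1$ put
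\[
u(t,x)=M\psi(M^{m-1}(t-2\varepsilon),x),\qquad f=-\nabla u^m,\qquad g=\partial_tu.
\]
This is a weak solution of \eqref{eq:pme}. By \eqref{eq:scale}, the first bracket in \eqref{eq:main} is at most $c_3M$, with $c_3$ independent of $M$. At a suitable point $x$, the solution rises from $0$ to $M$ within a time $M^{1-m}$. An estimate with time weight $M^{\sigma b/2}$ would give $1\leq Cc_3M^{\frac\sigma2(b-m+1)}$ for all $M\geq1$. Hence $b\geq m-1$, which excludes $b=1-\frac1m$.

\subsection{The limit $m\to1$}\label{app:m}

For $1<m\leq2$, the constants $C$ and $\sigma$ of Theorem~\ref{thm:main} can be chosen independently of $m$. The only quantity in the proof which degenerates as $m\to1$ is $\kappa$. By the Aronson--B\'enilan estimate~\cite{AB}, \eqref{eq:mono} also holds with
\[
\kappa=\frac n{n(m-1)+2}\leq\frac n2.
\]
Define $\tilde v$, $U$ and $W$ with this $\kappa$, and put $b=(m-1)\kappa-1\in(-1,0)$. For $\lambda\geq2$, integration by parts gives
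\[
\Delta W=\lambda a-(\lambda+b+\kappa)\int_0^1t^b\tilde v\,d\mu,
\]
and
\[
0\leq\int_0^1t^b\tilde v\,d\mu-U\leq\int_0^1(t^b-1)\,d\mu\leq\frac1{\lambda-1}.
\]
So \eqref{eq:W} holds with $n+4$ on the right-hand side. The proof of Proposition~\ref{prop:holder} then goes through, with $n+4$ in place of $\kappa$ in the error terms, provided that $\lambda=k^{m-1}/r^2\geq2$. If instead $k^{m-1}<2r^2$, then $\omega\leq k^m\leq k^{m-1}<2r^2$, which is already the bound required at the end of that proof.

\end{document}
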